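# Walsh spider diffusions with rough coefficients: well-posedness, and a counterexample with continuous coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinez and Ohavi proved well-posedness of the martingale problem for a spider diffusion whose coefficients and spinning measure depend on time and on the local time at the vertex. They assumed that all data are Lipschitz and that the spinning weights are bounded below. We remove the lower bound, all regularity of the drift, and all regularity of the diffusion coefficient away from the vertex. At the vertex, any one of three weak conditions suffices. The first allows a diffusion coefficient that is merely Borel in time and space. The second allows all data to be merely Borel in the local time. The third allows a merely continuous, and in some cases merely Borel, spinning measure. We also show that continuity of all the data does not imply uniqueness.

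## 1. Introduction

### 1.1 The problem

Let $\mathcal J$ consist of $I\ge2$ half-lines glued at their origins. Its points are written $(x,i)$, with $x\ge0$ and $1\le i\le I$. Fix $T>0$. We always assume:

**(S)** The functions $\sigma_i(t,x,l)$ and $b_i(t,x,l)$ are bounded and Borel on $[0,T]\times[0,\infty)^2$, and $\inf\sigma_i>0$. The functions $\alpha_i(t,l)\ge0$ are Borel, and $\sum_i\alpha_i=1$.

Put $a_i=\sigma_i^2/2$ and fix $\nu\in(0,1/2]$ with $\nu\le a_i\le1/\nu$.

Consider continuous paths $(X_t,L_t)_{t\le T}$, where $X_t=(x_t,i_t)\in\mathcal J$ and $L\ge0$ is nondecreasing. A law on such paths *solves the martingale problem from* $(s,z,\ell)$ if:

1. $(X_t,L_t)=(z,\ell)$ for $t\le s$.
2. $\int1_{\{x_t>0\}}\,dL_t=0$.
3. For every $f$ that is $C_b^{1,2}$ on each ray and continuous at the vertex, the following process is a martingale:
$$f(t,X_t)-\int_s^t(\partial_tf+a\,\partial_x^2f+b\,\partial_xf)(r,X_r,L_r)\,dr-\int_s^t\sum_j\alpha_j(r,L_r)\,\partial_xf_j(r,0)\,dL_r .$$

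The problem is *well posed* if there is exactly one solution from every $(s,z,\ell)$.

### 1.2 Previous results

Martinez and Ohavi [MO1, Theorem 3.1] proved well-posedness when $\sigma,b,\alpha$ are Lipschitz in all variables and $\inf\alpha_i>0$. Their sequel [MO2] keeps these assumptions. To my knowledge this is the best result for the general problem.

More is known in special cases.

- Time-homogeneous Walsh diffusions with a fixed spinning measure and no dependence on $l$ are treated in [FW, KY], and their sticky versions in [T].
- For $I=2$ and $\sigma\equiv1$, a Borel skewness $\alpha(t)$ is treated in [W, EM], and a skewness $\alpha(l)$ in [BBKM].
- On the line without skewness, Frikha and Li [FL] allow a bounded measurable drift and a Hölder coefficient $\sigma(x,l)$.

### 1.3 New results

Let $\Pi=[0,T)\times[0,\infty)$ and
$$\kappa(t,l)=\sum_i\frac{\alpha_i(t,l)}{\sigma_i(t,0,l)} .$$

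We state three conditions at a point $(t_*,l_*)\in\Pi$. Limits are taken as $(t,x,l)\to(t_*,0,l_*)$. Inequalities are required only near this point, with constants $C$ and $\eta\in(0,1]$ that may depend on it.

**(V1)** $|\alpha(t,l)-\alpha(t',l)|\le C|t-t'|^\eta$, the function $\alpha$ is continuous at $(t_*,l_*)$, and $\sigma_i(t,x,l)-\sigma_i(t,x,l_*)\to0$ for each $i$.

**(V2)** $|\alpha(t,l)-\alpha(t',l)|\le C|t-t'|^\eta$, and $\sigma_i(t,x,l)-\sigma_i(t_*,0,l)\to0$ for each $i$.

**(V3)** $|\sigma_i(t',x,l)-\sigma_i(t,0,l)|\le C(|t-t'|+x)^\eta$ for each $i$, and $\kappa$ is continuous at $(t_*,l_*)$.

**Theorem 1.** *Assume (S), and that every point of $\Pi$ satisfies at least one of (V1), (V2), (V3). Then the martingale problem is well posed.*

The hypotheses of [MO1] imply each of the three conditions. Theorem 1 covers the following cases, always with a bounded Borel drift and with weights that may vanish.

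- $\sigma_i(t,x)$ is **arbitrary Borel** and $\alpha(t,l)$ is Hölder. One may also let $\sigma$ depend continuously on $l$, uniformly in $(t,x)$.
- $\sigma$ and $\alpha$ are **arbitrary Borel in $l$**, provided that, uniformly in $l$, $\sigma$ is continuous in $(t,x)$ at $x=0$ and $\alpha$ is Hölder in $t$.
- $\alpha(t,l)$ is **arbitrary Borel**, and the $\sigma_i$ are Hölder and agree at the vertex.
- $\sigma$ and $\alpha$ are continuous, and **one of the two** is Hölder with any exponent.

In the last case the Hölder assumption cannot be dropped.

**Theorem 2.** *Let $I=2$, $T=1$ and $b=0$. There are continuous coefficients $\sigma_i(t,x)$ and $\alpha_i(t)\in[1/4,3/4]$ satisfying (S) for which the martingale problem started at the vertex has two different solutions. Moreover, $\sigma_2$ is constant and $\sigma_1$ is smooth on $\{x>0\}$.*

Identifying $\mathcal J$ with $\mathbb R$, this says that uniqueness in law can fail for
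$$dY_t=\sigma(t,Y_t)\,dW_t+\beta(t)\,dL^0_t(Y)$$
with $\sigma$ bounded, continuous and uniformly positive, and $\beta$ continuous with $|\beta|\le1/2$. Here $L^0$ is the symmetric local time. So the Stroock–Varadhan theorem for continuous coefficients does not extend to spiders.

I do not know whether uniqueness holds for constant $\alpha$ and $\sigma$ jointly Borel in $(t,x,l)$.

**Method.** In the spirit of the boundary processes of Sato and Ueno, we reduce uniqueness to an equation in $(t,l)$ that has order $1/2$ in $t$ (Section 3). The main estimate is a Schauder estimate for its operator that needs no regularity of $\sigma$ (Section 4). Sections 5 and 6 prove Theorem 1, and Section 7 proves Theorem 2.

We write $[\cdot]_\beta$ for the Hölder seminorm of exponent $\beta$.

## 2. Preliminaries

### 2.1 Reduction to zero drift

Put $x^j_t=x_t1_{\{i_t=j\}}$. By localization, condition 3 applies to $x$, $x^2$, $x^j$ and $(x^j)^2$.

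The first two show that $x$ is a semimartingale whose martingale part $M$ satisfies $d\langle M\rangle=2a\,dt$. By the occupation formula, $X$ spends no time at the vertex. The other two then give
$$dx^j_t=1_{\{i_t=j\}}(dM_t+b\,dt)+\alpha_j(t,L_t)\,dL_t,\qquad d\langle M\rangle_t=2a\,dt. \tag{2.1}$$
Conversely, (2.1) and condition 2 imply condition 3. To see this, apply Itô's formula to $f(t,X_t)=\sum_jf_j(t,x^j_t)-(I-1)f(t,0)$.

Since $b/\sigma$ is bounded, Girsanov's theorem gives a bijection between solutions with drift $b$ and solutions with drift $0$. **From now on $b=0$.**

By Skorokhod's lemma, $L_t-\ell=\sup_{s\le r\le t}(x_s+M_r)^-$. The distance between $X_t$ and $X_{t'}$ is at most twice the oscillation of $x$ on $[t,t']$. Hence, for fixed $\nu$ and a fixed starting point, all solutions form a tight family, and $L_T$ and $\sup x$ have uniformly bounded moments.

Itô's formula for the function $F$ with $F''=1_{[0,\rho]}$ and $F(0)=F'(0)=0$ gives
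$$\mathbb E\int_s^T1_{\{x_t\le\rho\}}\,dt\le C\rho. \tag{2.2}$$
Consequently two kinds of integrals pass to weak limits: $\int g(t,X_t,L_t)\,dt$ for $g$ bounded and continuous off the vertex, and $\int g(t,L_t)\,dL_t$ for $g$ bounded and continuous.

### 2.2 One ray

Let $a(t,x)\in[\nu,1/\nu]$ be Borel, extended to all $t$ and evenly in $x$. We use three classical facts.

- The martingale problem for $a\,\partial_x^2$ on $\mathbb R$ is well posed, and so is the problem stopped on leaving an interval [SV, Exercise 7.3.3 and Chapter 6]. Denote the diffusion by $\xi$ and its laws by $\mathbb P_{t,x}$.
- Krylov's estimate [K, Chapter 2] states that $\mathbb E_{t,x}\int_t^{t+R}|f(r,\xi_r)|\,dr\le CR^{1/4}\|f\|_{L^2}$.
- Bounded solutions of $v_t+(av_x)_x=0$ satisfy interior Hölder estimates that depend only on $\nu$. This is Nash's theorem [LSU, Chapter III].

By the first two facts, $\mathbb P_{t,x}$ depends weakly continuously on $(t,x)$ and on $a\in L^1_{\rm loc}$. This justifies smoothing $a$. It also gives all the measurability in the parameter $l$ used below.

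Let $\zeta$ be the hitting time of $0$. For $x>0$ put $n_x(t,\cdot)=x^{-1}\mathbb P_{t,x}(\zeta\in\cdot)$.

**Lemma 1.** *There is $\gamma_0=\gamma_0(\nu)\in(0,1/2)$ with the following property. Let $F$ be Borel with $|F|\le1$, and put $q(t,x)=x^{-1}\mathbb E_{t,x}[F(\xi_s);\zeta>s]$. Then for $t,t'\le s-R$,*
$$|q(t,x)|\le CR^{-1/2},\qquad |q(t,x)-q(t',x')|\le CR^{-1/2-\gamma_0}\big(|t-t'|+|x-x'|^2\big)^{\gamma_0}. \tag{2.3}$$
*As $x\downarrow0$, the measures $n_x(t,\cdot)$ converge to a measure $n_0(t,\cdot)$ on $(t,\infty)$, in total variation on each $(s,\infty)$ with $s>t$. For $x,x'\ge0$ and $t,t'\le s-R$,*
$$n_x(t,(s,\infty))\le C(s-t)^{-1/2},\qquad n_0(t,(s,\infty))\ge c(s-t)^{-1/2}, \tag{2.4}$$
$$|n_x(t,\cdot)-n_{x'}(t',\cdot)|\big((s,\infty)\big)\le CR^{-1/2-\gamma_0}\big(|t-t'|+|x-x'|^2\big)^{\gamma_0}. \tag{2.5}$$

*Proof.* Extend $F$ oddly and put $w(t,x)=\mathbb E_{t,x}F(\xi_s)$. By symmetry, $w(t,0)=0$ and $q=w/x$. By approximation we may take $a$ and $F$ smooth.

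Following Kruzhkov, observe that $v=w_x$ solves $v_t+(av_x)_x=0$. Let $N=\sup(s-t)^{1/2}\|v(t,\cdot)\|_\infty$, taken over a bounded interval ending at $s$. With $R=s-t$, Nash's theorem gives $[v(t,\cdot)]_{2\gamma_0}\le CNR^{-1/2-\gamma_0}$. We also have
$$\|v(t,\cdot)\|_\infty\le2/\rho+\rho^{2\gamma_0}[v(t,\cdot)]_{2\gamma_0}\qquad(\rho>0).$$
Taking $\rho$ to be a small multiple of $\sqrt R$ gives $N\le C$. Since $q(t,x)=\int_0^1v(t,\lambda x)\,d\lambda$, Nash's theorem now gives (2.3).

By the Markov property at time $s$, (2.3) implies the convergence, (2.5), and the upper bound in (2.4). For the lower bound, use Cauchy–Schwarz and the upper bound:
$$x^2=(\mathbb E\xi_{s\wedge\zeta})^2\le\mathbb P(\zeta>s)\,\mathbb E\xi_{s\wedge\zeta}^2\le\mathbb P(\zeta>s)\big(x^2+Cx\sqrt{s-t}\big).\qquad\square$$

For bounded $\phi$ that is Hölder with exponent greater than $1/2$, define
$$\Lambda_x\phi(t)=\int(\phi(r)-\phi(t))\,n_x(t,dr),\qquad\Lambda^a=\Lambda_0 .$$
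Thus $\mathbb E_{t,x}\phi(\zeta)=\phi(t)+x\Lambda_x\phi(t)$.

For $a\equiv1/2$, the operator $\Lambda^a$ is the generator $D$ of the $\frac12$-stable subordinator, with symbol $-\sqrt{-2\mathrm i\tau}$. For constant $a=\sigma^2/2$ it equals $D/\sigma$.

**Lemma 2.** *For $0<\gamma<\gamma_0$ and $x,x'\ge0$,*
$$|\Lambda_x\phi(t)-\Lambda_{x'}\phi(t')|\le C[\phi]_{1/2+\gamma}\big(|t-t'|+|x-x'|^2\big)^\gamma,\qquad |\Lambda_x\phi|\le C\|\phi\|_\infty^{1/2}\|\phi'\|_\infty^{1/2}. \tag{2.6}$$

*Proof.* The second bound follows from (2.4).

For the first, let $[\phi]_{1/2+\gamma}=1$, $d=|t-t'|+|x-x'|^2$ and $\bar t=t\vee t'$. By (2.4), both integrals over $r\le\bar t+d$ are $O(d^\gamma)$. On $r>\bar t+d$, replacing $\phi(t')$ by $\phi(t)$ costs $O(d^\gamma)$. By (2.5), the range $2^kd<r-\bar t\le2^{k+1}d$ then contributes at most $C(2^kd)^\gamma2^{-k\gamma_0}$. Sum over $k\ge0$. $\square$

**Lemma 3.** *There is $\theta=\theta(\nu)>0$ with the following property. Let $0<\delta\le1$ and $\|\psi\|_\infty+r\|\psi'\|_\infty\le1$. If $|a-a'|\le\delta$ on $[t,t+r\delta^{-2}]\times[0,\sqrt r/\delta]$, then*
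$$|\Lambda^a\psi(t)-\Lambda^{a'}\psi(t)|\le C\delta^\theta r^{-1/2}.$$

*Proof.* By scaling, take $r=1$ and $t=0$.

For smooth data, solve $w_t+aw_{xx}=-f$ with $w(R,\cdot)=0$. Multiplying by $w_{xx}$ and integrating gives $\nu\|w_{xx}\|_{L^2}\le\|f\|_{L^2}$. Itô's formula and Krylov's estimate then give
$$\Big|(\mathbb E^a_{0,x}-\mathbb E^{a'}_{0,x})\int_0^Rf(s,\xi_s)\,ds\Big|\le CR^{1/4}\|a-a'\|_\infty\|f\|_{L^2}. \tag{2.7}$$
This extends to Borel data by mollification.

Take $R=\delta^{-1/4}$, $x=\delta^{1/4}$ and $\rho=\sqrt{R/\delta}$. By symmetry,
$$\mathbb E_{0,x}\psi(\zeta\wedge R)-\psi(0)=\mathbb E_{0,x}\int_0^R\psi'(s)\operatorname{sgn}(\xi_s)\,ds .$$
The process leaves $[-\rho,\rho]$ before time $R$ with probability $O(\delta)$. So, at a cost $O(R\delta)$, we may set the integrand to zero and put $a'=a$ outside $[0,R]\times[-\rho,\rho]$. By (2.7), the expectations for $a$ and $a'$ differ by $O(R\delta^{3/4})$.

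Using (2.4), and (2.6) with $\gamma=\gamma_0/2$, we get
$$|\Lambda^a\psi(0)-\Lambda^{a'}\psi(0)|\le C\big(R\delta^{3/4}/x+R^{-1/2}+x^{\gamma_0}\big)\le C\delta^\theta.\qquad\square$$

### 2.3 Function spaces

Let $J=[t_0,t_1]$. Let $E_0=E_0(J)$ be the space of continuous functions on $[t_0,\infty)$ that vanish on $[t_1,\infty)$, with the supremum norm. For $0<\beta<1$, let $E_\beta$ be the subspace where $[\phi]_\beta<\infty$, with norm $[\cdot]_\beta$.

By Lemma 2, $\Lambda^a:E_{1/2+\gamma}\to E_\gamma$ is bounded for $\gamma<\gamma_0$. On this space it depends only on the values of $a$ at times in $J$.

Put $r_j=2^{-j}|J|$. Taking successive differences of the averages $r_j^{-1}\int_t^{t+r_j}\phi$, we can write every $\phi\in E_\beta$ as
$$\phi=\sum_{j\ge0}\phi_j,\qquad\phi_j\in E_0,\qquad\|\phi_j\|_\infty+r_j\|\phi_j'\|_\infty\le Cr_j^\beta[\phi]_\beta. \tag{2.8}$$
The series converges in $E_{\beta'}$ for every $\beta'<\beta$.

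Suppose that $2\gamma<\gamma_0$ and $|a-a'|\le\delta\le1$ on $J\times[0,\sqrt{|J|}/\delta]$. Then
$$[(\Lambda^a-\Lambda^{a'})\phi]_\gamma\le C\delta^{\theta/2}[\phi]_{1/2+\gamma}. \tag{2.9}$$
Indeed, let $[\phi]_{1/2+\gamma}=1$. By Lemmas 3 and 2, the increment of $(\Lambda^a-\Lambda^{a'})\phi_j$ over a distance $d$ is at most $C\min(\delta^\theta r_j^\gamma,\ d^{2\gamma}r_j^{-\gamma})$. Summing over $j$ gives (2.9).

## 3. An identity at the vertex

For a solution from $(s,z,\ell)$, define a finite measure $m$ on $\Pi$ by
$$\int g\,dm=\mathbb E\int_s^Tg(t,L_t)\,dL_t .$$
Define also
$$\mathcal A\phi(t,l)=\sum_i\alpha_i(t,l)\,\big(\Lambda^{a_i(\cdot,\cdot,l)}\phi(\cdot,l)\big)(t).$$

Call $\phi$ a *test function* if $\phi(t,l)=-\int_l^\infty\dot\phi(t,k)\,dk$, where $\dot\phi$ is Borel and vanishes outside some $[0,T)\times[0,K]$, and if for some $\gamma\in(0,\gamma_0)$
$$\sup_l\big([\dot\phi(\cdot,l)]_\gamma+[\phi(\cdot,l)]_{1/2+\gamma}\big)<\infty .$$

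**Proposition 4.** *Assume only (S). The measure $m$ determines the law of $(X_t,L_t)$ for every $t$. For every test function,*
$$\int(\dot\phi+\mathcal A\phi)\,dm=-\mathbb E_{s,z}\,\phi(\zeta,\ell). \tag{3.1}$$
*The right side refers to the diffusion on the initial ray with $l=\ell$, so it does not depend on the solution.*

*Proof.* Let $f$ be bounded and Borel. Using the diffusion with coefficient $a_i(\cdot,\cdot,l)$, put
$$u_i(t,x,l)=\mathbb E_{t,x}\Big[\phi(\zeta,l)+\int_t^{\zeta\wedge T}f_i(r,\xi_r,l)\,dr\Big]=\phi(t,l)+x\,h_i(t,x,l).$$
Apply (2.6) to the first term, and integrate (2.3) in the terminal time for the second. This shows that $h$ is bounded, extends to $x=0$, and satisfies
$$|h_i(t,x,l)-h_i(t',0,l)|\le C(|t-t'|+x^2)^\gamma .$$
We claim that
$$\mathbb E\int_s^Tf(t,X_t,L_t)\,dt=u(s,z,\ell)+\int\Gamma\,dm,\qquad\Gamma=\dot\phi+\sum_i\alpha_i\,h_i(\cdot,0,\cdot). \tag{3.2}$$
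Taking $f=0$ gives (3.1). Taking $\phi=0$ and using continuity of paths gives the first assertion.

To prove (3.2), let $Z_t=u(t,X_t,L_t)+\int_s^tf\,dr$ and fix $\varepsilon\in(0,1)$. Let $S_0$ be the first visit to the vertex after time $s$. Let $S_k'$ be the first time after $S_k$ at which $x=\varepsilon$, and let $S_{k+1}$ be the next visit to the vertex. All these times are truncated at $T$.

On $[s,S_0]$ and on each $[S_k',S_{k+1}]$, the ray and $L$ are constant. By uniqueness on a ray, the increments of $Z$ over these intervals have mean zero.

Now condition on the past at $S=S_k<T$. Write $S'=S'_k$, $\Delta=S'-S$ and $\Delta L=L_{S'}-L_S$. The processes $x^2-\int2a\,dt$ and $x-L$ are martingales, so
$$\mathbb E\Delta\le C\varepsilon^2,\qquad\mathbb E(\Delta L)^2\le C\varepsilon^2,\qquad\mathbb E\Delta L\ge\varepsilon\,\mathbb P(S'<T). \tag{3.3}$$
By the regularity of $\phi$ and $h$,
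$$Z_{S'}-Z_S=\int_S^{S'}\dot\phi(S,L_t)\,dL_t+\sum_jx^j_{S'}\,h_j(S,0,L_{S'})+O\big(\Delta^{1/2+\gamma}+\varepsilon(\Delta+\varepsilon^2)^\gamma\big).$$

For every bounded Borel $k(t,l)$ we have
$$\mathbb E\big[x^j_{S'}\,k(S,L_{S'})\big]=\mathbb E\int_S^{S'}\alpha_j(t,L_t)\,k(S,L_t)\,dL_t .$$
For smooth $k$, this Azéma–Yor type identity follows from (2.1) and $x^j\,dL=0$. The general case follows by the monotone class theorem.

Apply it to $k=h_j(\cdot,0,\cdot)$. Then replace $S$ by $t$ in the integrands, at a cost $O(\Delta^\gamma\Delta L)$. By (3.3), Jensen and Cauchy–Schwarz,
$$\mathbb E(Z_{S'}-Z_S)=\mathbb E\int_S^{S'}\Gamma(t,L_t)\,dL_t+O(\varepsilon^{1+2\gamma}).$$
By the last bound in (3.3), the expected number of $k$ with $S_k<T$ is at most $1+\mathbb EL_T/\varepsilon$. Sum over $k$, use $u(T,\cdot)=0$, and let $\varepsilon\to0$. $\square$

## 4. Estimates for constant weights

In this section $(\pi_i)$ is a constant probability vector, the $a_i(t,x)\in[\nu,1/\nu]$ are Borel, and
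$$A=\sum_i\pi_i\Lambda^{a_i}.$$
Constants depend only on $\nu$ and the Hölder exponents. In particular they do not depend on $J$.

### 4.1 A Schauder estimate

Put $\beta_0=\nu^2/2$.

**Proposition 5.** *For $0<\beta<\min(\beta_0,\gamma_0)$, the map $A:E_{1/2+\beta}\to E_\beta$ is bijective, and $[\phi]_{1/2+\beta}\le C[A\phi]_\beta$.*

*Proof.* At a positive maximum $t$ of $\phi$, (2.4) gives $A\phi(t)\le-c|J|^{-1/2}\phi(t)$. Hence
$$\|\phi\|_\infty\le C|J|^{1/2}\|A\phi\|_\infty,\qquad\|\phi\|_\infty\le\|\phi-hA\phi\|_\infty\quad(h>0). \tag{4.1}$$
In particular $A$ is injective. It remains to solve $A\phi=-g$ with the stated bound.

*Step 1: the smooth problem.* Suppose that the $a_i$ are smooth with bounded derivatives and that $g\in C_c^\infty(\mathbb R)$. Write $Ku=\sum_i\pi_i\partial_xu_i(t,0)$ and consider
$$\partial_tu_i+a_i\partial_x^2u_i=0,\qquad u_1(t,0)=\dots=u_I(t,0)=:\phi(t),\qquad Ku=-g,$$
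with $u=0$ for large $t$.

This is a parabolic system on a half-line. Its complementing condition reduces to $\sum_i\pi_ia_i^{-1/2}\ne0$, which holds. By [LSU, Chapter VII, §10] it has a smooth solution, bounded with all derivatives on bounded time intervals. By Itô's formula $u_i(t,x)=\mathbb E_{t,x}\phi(\zeta)$, so $A\phi=-g$.

Suppose that $g$ is supported in $[s-d,s]$. For $t\le s$ put
$$R=s+d-t,\qquad y=\frac{\nu(x+\sqrt d)^2}{4R},\qquad\Phi=R^{-\beta_0}e^{-y}.$$
Then
$$\Phi_t+a_i\Phi_{xx}=\frac\Phi R\Big(\beta_0-\frac{\nu a_i}2+(\nu a_i-1)y\Big)\le0 .$$
Also $K\Phi\le0$, and $K\Phi\le-cd^{-1/2-\beta_0}$ on $[s-d,s]$. The maximum principle gives
$$|u_i(t,x)|\le C\|g\|_\infty\,d^{1/2+\beta_0}R^{-\beta_0}e^{-\nu x^2/(4R)}. \tag{4.2}$$
By interior estimates, the derivatives of $u$ also decay rapidly in $x$. This justifies the integrations by parts below.

*Step 2: duality with the time-reversed problem.* Let $\chi\in C_c^\infty(0,d)$ with $|\chi|\le1$. Let $v$ solve the forward problem: $\partial_tv_i=a_i\partial_x^2v_i$, $v$ is continuous at the vertex, $Kv=-\chi$, and $v=0$ for $t\le0$. By time reversal, $v$ satisfies (4.2) with $R=t+d$ and with $1$ in place of $\|g\|_\infty$.

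Put $\langle u,v\rangle=\sum_i\pi_i\int_0^\infty u_iv_i\,dx$, with norm $\|\cdot\|$. Green's formula gives
$$\langle u_{txx},v\rangle=\langle u_t,v_{xx}\rangle+g'\,v(t,0)-\phi'\chi .$$
The two equations give $\langle u_t,v_{xx}\rangle=-\langle u_{xx},v_t\rangle$. Therefore
$$\frac d{dt}\langle u_{xx},v\rangle=g'(t)\,v(t,0)-\phi'(t)\chi(t). \tag{4.3}$$
No derivative of $a_i$ appears in this identity.

*Step 3: a distant source.* We claim that if $g$ is supported in $[R,4R]$ and $d\le R/4$, then
$$|\phi(d)-\phi(0)|\le C\|g\|_\infty\,d^{1/2+\beta_0}R^{-\beta_0}. \tag{4.4}$$
By scaling, take $R=1$ and $\|g\|_\infty=1$.

On $[0,1]$ we have $Ku=0$, and $\|u\|\le C$ by (4.2). So the energy $e(t)=\|u_x\|^2$ satisfies
$$e'=2\langle au_{xx},u_{xx}\rangle\ge2\nu\|u_{xx}\|^2,\qquad e=-\langle u,u_{xx}\rangle\le C\|u_{xx}\| .$$
Thus $e'\ge ce^2$ on $[0,1]$, which forces $e(3/4)\le C$. Hence $\|u_{xx}(t')\|\le C$ for some $t'\in[1/2,3/4]$.

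Integrating (4.3) over $[0,t']$ gives
$$\Big|\int\phi'\chi\Big|\le C\|v(t')\|\le Cd^{1/2+\beta_0}.$$
Letting $\chi$ increase to $1_{(0,d)}$ proves (4.4).

*Step 4: summation.* Fix a smooth $\rho$ with $1_{[-1,1]}\le\rho\le1_{[-2,2]}$, and put $\rho_k(t)=\rho(t/(2^kd))$. For $g\in C_c^\infty(\mathbb R)$ and large $n$,
$$g=g(0)\rho_n+(g-g(0))\rho_2+\sum_{k=2}^{n-1}(g-g(0))(\rho_{k+1}-\rho_k).$$
We estimate the contribution of each term to $\phi(d)-\phi(0)$. Only the values of the source on $[0,\infty)$ matter.

- For the source $\rho_n$, integrate (4.3) over $[0,\infty)$. This gives $\int\phi'\chi=\int_0^\infty\rho_n'\,v(t,0)\,dt=O(d^{1/2}2^{-n\beta_0})$, which tends to $0$ as $n\to\infty$.
- The second term contributes at most $C[g]_\beta d^{1/2+\beta}$, by (4.2).
- The $k$-th summand contributes at most $C[g]_\beta d^{1/2+\beta}2^{-k(\beta_0-\beta)}$, by (4.4).

The origin of time was arbitrary, so $[\phi]_{1/2+\beta}\le C[g]_\beta$.

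*Step 5: Borel coefficients.* Given $g\in E_\beta$, reflect it about $t_0$ and mollify it one-sidedly, so that it still vanishes after $t_1$. Mollify the $a_i$ as well. The resulting solutions $\phi_n$ are bounded in $E_{1/2+\beta}$ by $C[g]_\beta$, so a subsequence converges uniformly to some $\phi$.

The laws of $\zeta$ converge weakly, because $\xi$ crosses $0$ immediately after hitting it. So $\Lambda_x\phi_n$, computed with the mollified coefficients, converges to $\Lambda_x\phi$ for each $x>0$. By (2.6) the same holds for $x=0$. Hence $A\phi=-g$. $\square$

### 4.2 The semigroup

The embedding $E_{1/2+\beta}\subset E_\beta$ is compact. By Proposition 5, (4.1) and the Fredholm alternative, $1-hA:E_{1/2+\beta}\to E_\beta$ is bijective for $h>0$.

By the Lumer–Phillips theorem, the closure of $A$ generates a contraction semigroup $(P_h)$ on $E_0$. We still write $A$ for the closure. It is injective by (4.1), so the estimate of Proposition 5 holds for every $\phi$ in its domain with $A\phi\in E_\beta$.

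**Proposition 6.** *For all sufficiently small $\gamma>0$, depending on $\nu$, and all $g\in E_\gamma$,*
$$[P_hg]_\gamma\le[g]_\gamma,\qquad\|AP_hg\|_\infty\le Ch^{2\gamma-1}[g]_\gamma,\qquad[P_hg]_{1/2+2\gamma}\le Ch^{-1-2\gamma}[g]_\gamma .$$

*Proof. Step 1: Hölder smoothing.* We double variables, in the manner of Ishii and Lions.

Let $\phi-hA\phi=g\in E_\beta$ with $0<\|g\|_\infty\le1/2$, and put $H=[\phi]_\beta$. Since $\phi\in E_{1/2+\beta}$, there are $t,t'\in J$ with $d=|t-t'|>0$ and $\phi(t)-\phi(t')=Hd^\beta$. By (4.1), $Hd^\beta\le1$.

Let $n(t,\cdot)$ be the jump measure of $A$. Let $\mu$ be the minimum of $n(t,\cdot)$ and $n(t',\cdot)$, restricted to $(t\vee t'+Nd,\infty)$. For a large fixed $N$, (2.4) and (2.5) show that $\mu$ has mass at least $cd^{-1/2}$. This common part contributes at most $-cHd^{\beta-1/2}$ to $A\phi(t)-A\phi(t')$.

For the remaining parts, use
$$\phi(r)-\phi(t)\le H\big((d+r-t)^\beta-d^\beta\big),\qquad\phi(t')-\phi(r)\le H\big((d+r-t')^\beta-d^\beta\big).$$
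By (2.4), for $\beta\le1/4$ they contribute at most
$$CH\int_0^\infty\beta(d+r)^{\beta-1}r^{-1/2}\,dr\le C\beta Hd^{\beta-1/2},$$
where $C$ does not depend on $\beta$.

So for small $\beta$ we have $A\phi(t)-A\phi(t')\le-cHd^{\beta-1/2}$, and hence
$$H\big(1+chH^{1/(2\beta)}\big)\le[g]_\beta .$$

Put $y_j=[(1-hA)^{-j}g]_\beta^{-1/(2\beta)}$. The last inequality gives $y_j\ge y_{j-1}(1+ch/y_j)$, so $y_j-y_{j-1}\ge\min(y_0,ch/2)$. The formula $P_h=\lim_n(1-\frac hnA)^{-n}$ now yields
$$[P_hg]_\beta\le[g]_\beta,\qquad[P_hg]_\beta\le Ch^{-2\beta}\|g\|_\infty. \tag{4.5}$$
The second bound extends to $E_0$ by density. Choose $\gamma$ so small that (4.5) and Proposition 5 hold for $\beta=\gamma$ and $\beta=2\gamma$.

*Step 2: analyticity.* This step is a variant of the Beurling–Kato criterion.

Decompose $g\in E_\gamma$ as in (2.8). By (2.6), $\|Ag_j\|_\infty\le Cr_j^{\gamma-1/2}[g]_\gamma$. Therefore
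$$\|(P_h-1)g\|_\infty\le C[g]_\gamma\sum_j\min\big(r_j^\gamma,\ hr_j^{\gamma-1/2}\big)\le Ch^{2\gamma}[g]_\gamma .$$
Let $\omega(r)=\sup_{h>0}\|(P_{rh}-1)P_h\|$, in the operator norm on $E_0$. With (4.5), we get $\omega(r)\le Cr^{2\gamma}$.

The identity
$$2(P_{rh}-1)P_h=(P_{2rh}-1)P_h-\big((P_{rh}-1)P_{h/2}\big)^2$$
gives $2\omega(r)\le\omega(2r)(1+\omega(2r))$. Since $\sum_k\omega(2^{-k})<\infty$, the sequence $2^k\omega(2^{-k})$ is bounded. So $\|AP_hg\|_\infty\le Ch^{-1}\|g\|_\infty$ on the domain of $A$, and by closedness on all of $E_0$.

*Step 3.* Using the decomposition again,
$$\|AP_hg\|_\infty\le C[g]_\gamma\sum_j\min\big(h^{-1}r_j^\gamma,\ r_j^{\gamma-1/2}\big)\le Ch^{2\gamma-1}[g]_\gamma .$$
Finally, Proposition 5 and (4.5) give
$$[P_hg]_{1/2+2\gamma}\le C[P_{h/2}AP_{h/2}g]_{2\gamma}\le Ch^{-4\gamma}h^{2\gamma-1}[g]_\gamma.\qquad\square$$

## 5. Uniqueness

Let $m^1,m^2$ come from two solutions with the same starting point, and put $\mu=m^1-m^2$. By Proposition 4,
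$$\int(\dot\phi+\mathcal A\phi)\,d\mu=0\qquad\text{for every test function }\phi. \tag{5.1}$$
For a box $Q=[t_0,t_1)\times[l_0,l_1)$, write $Q^-=\big([0,t_1)\times[0,l_1)\big)\setminus Q$.

**Claim.** *Every point of $\Pi$ has a neighbourhood such that, for each box $Q$ in it, $\mu|_{Q^-}=0$ implies $\mu|_Q=0$.*

The claim implies uniqueness. Cut $[0,T')\times[0,K)$, with $T'<T$, into a grid so fine that the claim applies to each box. Induction over the grid gives $\mu=0$. By Proposition 4, the one-dimensional marginals are unique from every starting point.

By the characterization (2.1), regular conditional laws of a solution given the past at time $t$ are solutions from $(t,X_t,L_t)$. The argument of [SV, Theorem 6.2.3] then gives uniqueness of the law.

### 5.1 Proof of the claim under (V1) or (V2)

We freeze $\mathcal A$ to an operator $c(l)A$, with $A$ as in Section 4.

- Under (V1), take $A=\sum_i\alpha_i(t_*,l_*)\Lambda^{a_i(\cdot,\cdot,l_*)}$ and $c\equiv1$.
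- Under (V2), take $A=D$ and $c(l)=\kappa(t_*,l)$. Then $c(l)A=\sum_i\alpha_i(t_*,l)\Lambda^{a_i(t_*,0,l)}$.

In both cases $c$ lies between two positive constants that depend only on $\nu$.

Fix $\gamma\le\eta$ as in Proposition 6, and let $J=[t_0,t_1]$. For $\psi\in E_\gamma$ and a function $k$ on $J$,
$$[k\psi]_\gamma\le\big(\|k\|_\infty+|J|^\gamma[k]_\gamma\big)[\psi]_\gamma .$$
Apply this with $k$ equal to $\alpha_i(\cdot,l)$ minus its frozen value, and combine it with (2.9). It follows that
$$B_l=\mathcal A-c(l)A:\ E_{1/2+\gamma}\to E_\gamma$$
has arbitrarily small norm, uniformly in $l\in[l_0,l_1]$, once the neighbourhood containing $Q$ is small enough.

Let $\mathcal Y$ be the Banach space of Borel functions $g(t,l)$, $l\in[l_0,l_1]$, with $g(\cdot,l)\in E_\gamma$ and $\|g\|_{\mathcal Y}=\sup_l[g(\cdot,l)]_\gamma<\infty$. Put
$$\mathcal Rg(\cdot,l)=\int_l^{l_1}P_{\int_l^kc}\;g(\cdot,k)\,dk .$$
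We use the maximal regularity argument of Da Prato and Grisvard. By Proposition 6, the increment of $\mathcal Rg(\cdot,l)$ over a distance $d$ is at most
$$C\|g\|_{\mathcal Y}\int_0^\infty\min\big(d^\gamma,\ d^{1/2+2\gamma}h^{-1-2\gamma}\big)\,dh\le C\|g\|_{\mathcal Y}\,d^{1/2+\gamma}.$$
The bound on $AP_h$ is integrable at $h=0$, so Fubini's theorem gives
$$\mathcal Rg(\cdot,l)=\int_l^{l_1}(cA\mathcal Rg+g)(\cdot,k)\,dk .$$

For a small neighbourhood, $B\mathcal R$ has norm at most $1/2$ on $\mathcal Y$. Given $g\in\mathcal Y$, the function $\phi=\mathcal R(1-B\mathcal R)^{-1}g$ therefore satisfies
$$\phi(\cdot,l)=\int_l^{l_1}(\mathcal A\phi+g)(\cdot,k)\,dk .$$

Set $\dot\phi=-(\mathcal A\phi+g)$ for $l\in[l_0,l_1)$, and $\dot\phi=0$ for other $l$. Extend it to $t<t_0$ by its value at $t_0$. This defines a test function. The function $\dot\phi+\mathcal A\phi$ equals $-g$ on $Q$ and vanishes outside $Q\cup Q^-$.

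If $\mu|_{Q^-}=0$, then (5.1) gives $\int_Qg\,d\mu=0$ for all $g\in\mathcal Y$. Hence $\mu|_Q=0$. $\square$

### 5.2 Proof of the claim under (V3)

*Step 1: the principal part.* There are $\beta\in(0,1/2)$ and a neighbourhood $V$ of $(t_*,l_*)$ such that smooth test functions satisfy
$$|\mathcal A\phi-\kappa D\phi|(t,l)\le C[\phi(\cdot,l)]_\beta\qquad\text{on }V. \tag{5.2}$$

To prove this, decompose $\phi(\cdot,l)$ by (2.8) with $J=[0,T]$. Compare $a_i(\cdot,\cdot,l)$ with the constant $a_i(t,0,l)$. By (V3), Lemma 3 applies with $r=r_j$ and $\delta=r_j^{\eta/5}$ for all small $r_j$. So the $j$-th term is at most $Cr_j^{\beta-1/2+\theta\eta/5}[\phi(\cdot,l)]_\beta$. This is summable if $\beta$ is close to $1/2$. The finitely many other terms are bounded by (2.6).

*Step 2: the constant-coefficient resolvent.* Let $\kappa_*=\kappa(t_*,l_*)$. For $g\in C_c^\infty(\mathbb R^2)$ put
$$Gg(\cdot,l)=\int_0^\infty e^{-h}e^{h\kappa_*D}g(\cdot,l+h)\,dh,\qquad\text{so that}\qquad(\partial_l+\kappa_*D-1)Gg=-g .$$
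Choose $p<\infty$ with $2\beta+3/p<1$, and let $p'$ be the conjugate exponent. Then
$$\|DGg\|_p\le C_p\|g\|_p,\qquad\sup_l\|Gg(\cdot,l)\|_{C^\beta}\le C\|g\|_p. \tag{5.3}$$

The first bound follows from the Marcinkiewicz multiplier theorem. The multiplier is $-\sqrt{-2\mathrm i\tau}\big/(1-\mathrm i\lambda+\kappa_*\sqrt{-2\mathrm i\tau})$, and its denominator has modulus comparable to $1+|\lambda|+|\tau|^{1/2}$.

For the second, scaling of the stable density gives $\|e^{hD}\|_{L^p\to C^\beta}\le Ch^{-2/p}(1+h^{-2\beta})$. Now apply Hölder's inequality in $h$.

Shrink $V$ so that
$$|\kappa-\kappa_*|\le\frac1{4C_p}\quad\text{on }V. \tag{5.4}$$

*Step 3: every $m$ has a local density in $L^{p'}$.* Let $\chi\in C_c^\infty(\{t<T\})$ be nonnegative and equal to $1$ near $(t_*,l_*)$, with $\operatorname{supp}\chi\cap\Pi\subset V$. Put $\psi=Gg$.

We have $D(\chi\psi)-\chi D\psi=O(\|\psi\|_\infty)$. Off $V$, (2.4) gives $\mathcal A(\chi\psi)=O(\|\psi\|_\infty)$. So by (5.2) and (5.3), uniformly on $\Pi$,
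$$(\partial_l+\mathcal A)(\chi\psi)=\chi\big(-g+(\kappa-\kappa_*)D\psi\big)+O(\|g\|_p).$$
Applying (3.1) to $\chi\psi$ gives
$$\Big|\int g\chi\,dm\Big|\le\frac1{4C_p}\int|DGg|\,\chi\,dm+C\|g\|_p .$$

Replace $g$ by $\varrho*g$, where $\varrho\ge0$ is an even mollifier. The operator $DG$ commutes with convolution, and $\chi m$ is a positive measure. Hence $m_\varrho=\varrho*(\chi m)$ satisfies $\|m_\varrho\|_{p'}\le\frac14\|m_\varrho\|_{p'}+C$. Letting $\varrho$ concentrate, we get
$$\|\chi m\|_{L^{p'}}\le C. \tag{5.5}$$
This constant is uniform over all $\alpha$ that satisfy (5.4).

*Step 4.* Let $Q\subset\{\chi=1\}$ with $\mu|_{Q^-}=0$. Let $g$ be smooth and supported in the interior of $Q$. Then $Gg$ vanishes when $t\ge t_1$ or $l\ge l_1$, so it is a test function. By (5.1)–(5.4),
$$\Big|\int_Qg\,d\mu\Big|\le\Big(\frac14+C|Q|^{1/p}\Big)\|g\|_p\,\|\mu\|_{L^{p'}(Q)} .$$
The last norm is finite by (5.5). So $\mu|_Q=0$ when $Q$ is small. $\square$

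## 6. Existence

*Step 1: $\alpha$ continuous in $t$.* In this step we assume only (S) and continuity of $\alpha(\cdot,l)$ for each $l$.

Let $U$ be uniform on $[0,1]$, and put $l_k=\ell+\varepsilon(k-U)$ for $k\ge1$. Start at $(s,z,\ell)$ and run the diffusion on the current ray, with $L$ frozen, until it hits the vertex. At the $k$-th hit, at time $S_k$, set $L=l_k$ and jump to $(\varepsilon,j)$ with probability $\alpha_j(S_k,l_k)$. Then repeat.

If $N_t$ counts the jumps, then $x_t=|z|+M_t+\varepsilon N_t$, where $|z|$ is the distance from $z$ to the vertex and $M$ is a continuous martingale with $d\langle M\rangle=2a\,dt$. The process $\varepsilon N_t$ stays within $\varepsilon$ of $\sup_{r\le t}(|z|+M_r)^-$.

So the moment bounds of §2.1 hold uniformly in $\varepsilon$. So does (2.2), because jumps only increase $F(x)$. As $\varepsilon\to0$ the laws are tight, and their limits are continuous and satisfy conditions 1 and 2. By Taylor's formula, the process in condition 3 differs from a martingale by $O(\varepsilon+\varepsilon^2N_T)$. It remains to pass to the limit in its two integrals.

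For the $dt$ integral, let $f\ge0$ vanish on $\{x\le\rho\}$, with $\rho>\varepsilon$. An excursion from $\varepsilon$ reaches $\rho$ with probability at most $\varepsilon/\rho$. Apply Krylov's estimate to each excursion and average over $U$. This gives
$$\mathbb E\int_s^Tf(t,x_t,L_t)\,dt\le C_\rho\int\|f(\cdot,\cdot,l)\|_{L^2}\,\lambda(dl),\qquad\lambda=\delta_\ell+dl. \tag{6.1}$$

Thus, on bounded parts of $\{x>\rho\}$, the occupation measures have densities bounded in $L^2(dt\,dx\,\lambda(dl))$. Their weak limits satisfy the same bound. Approximate each $a_i$ locally in this space by uniformly bounded continuous functions. By (2.2) and the moment bounds, the resulting error is uniformly small. So the $dt$ integral passes to the limit.

For the $dL$ integral, note that continuous functions are dense in $L^1([0,K];C[0,T])$. So there is a bounded continuous $\tilde\alpha$ for which
$$\int_0^K\sup_t|\alpha-\tilde\alpha|(t,l)\,dl \tag{6.2}$$
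is arbitrarily small. This quantity bounds $\mathbb E\int|\alpha-\tilde\alpha|(t,L_t)1_{\{L_t\le K\}}\,dL_t$. For the approximations this follows by averaging over $U$, and for the limit by a change of variables. So the $dL$ integral also passes to the limit.

We obtain a solution, and it satisfies the local $L^2$ bound on its occupation measure.

*Step 2: the hypotheses of Theorem 1.* Put $\alpha^n(t,l)=n\int_t^{t+1/n}\alpha(r\wedge T,l)\,dr$. Step 1 gives solutions $\mathbb P^n$ for $(\sigma,\alpha^n)$. Along a subsequence they converge to a law $\mathbb P$, and their measures $m^n$ converge weakly to the corresponding measure $m$. The $dt$ integral passes to the limit as before.

We claim that each point of $\Pi$ has a neighbourhood $V$ for which
$$\limsup_n\int_V|\alpha^n-\tilde\alpha|\,dm^n+\int_V|\alpha-\tilde\alpha|\,dm$$
can be made arbitrarily small with $\tilde\alpha$ continuous.

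- Under (V1) or (V2), $\alpha^n\to\alpha$ uniformly near the point, and we use the local form of (6.2).
- Under (V3), the functions $\kappa^n$ associated with $\alpha^n$ are time averages of $\kappa$, up to an error $O(n^{-\eta})$. So they satisfy (5.4) on a fixed neighbourhood for large $n$. By (5.5), the measures $m^n$ and $m$ are bounded in $L^{p'}$ near the point. Since $\alpha^n\to\alpha$ in $L^p_{\rm loc}$, it suffices to take $\tilde\alpha$ close to $\alpha$ in $L^p$.

The measures $m^n$ and $m$ have uniformly small mass outside large compact subsets of $\Pi$. A partition of unity now shows that the $dL$ integral passes to the limit. Hence $\mathbb P$ is a solution, and Theorem 1 is proved. $\square$

## 7. Proof of Theorem 2

The construction is inspired by the singular parabolic measures of Fabes and Kenig [FK] and by Nadirashvili's nonuniqueness example [N]. We start from two different spinning measures. We then repeatedly add fast oscillations that bring them closer together while barely changing the two laws.

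Take $a_2\equiv1$, $a_1=a(t,x)$ and $\alpha=(y(t),1-y(t))$. Start at the vertex with $s=\ell=0$. For smooth $a$ and $y$, let $\mathbb P[a,y]$ be the unique solution given by Theorem 1. Other notation in this section is local.

### 7.1 Periodic correctors

The function $h(\tau,z)=e^{-z}\cos(2\tau+z)$ solves $h_\tau+h_{zz}=0$ and is $\pi$-periodic in $\tau$. Choose a smooth, $\pi$-periodic, nonzero $F\ge0$, supported in a part of $\{1<z<2\}$ where $|h_{zz}|\ge c>0$.

For the diffusion with $a\equiv1$, let
$$\Psi(\tau,z)=\mathbb E_{\tau,z}\int_\tau^\zeta F(r,\xi_r)\,dr .$$
The expected time spent in $[1,2]$ before $\zeta$ is bounded. So $\Psi$ is smooth, periodic and bounded, with bounded derivatives. It satisfies $\Psi_\tau+\Psi_{zz}=-F$ and $\Psi(\tau,0)=0$. Interior estimates give $\Psi_z\to0$ as $z\to\infty$.

Put $g(\tau)=h_z(\tau,0)$ and $\psi(\tau)=\Psi_z(\tau,0)$. By Hopf's lemma, $\min\psi>0$.

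For small $\varepsilon>0$ define
$$h^1=h-\varepsilon\Psi,\qquad h^2=h,\qquad e_\varepsilon=-\varepsilon F/h^1_{zz},$$
with $e_\varepsilon=0$ off the support of $F$. Then $e_\varepsilon$ is smooth, $|e_\varepsilon|\le C\varepsilon$, and
$$h^1_\tau+(1+e_\varepsilon)h^1_{zz}=0,\qquad h^1(\tau,0)=h^2(\tau,0),\qquad h^1_z(\tau,0)=g-\varepsilon\psi .$$

**Lemma 7.** *Let $a$, $y(t)$ and $\eta(t)$ be smooth, with $a=1$ for small $x$. Put*
$$a^k(t,x)=a(t,x)+e_\varepsilon(k^2t,kx),\qquad y^k(t)=\frac{y(t)+\eta(t)\,g(k^2t)}{1+\varepsilon\,\eta(t)\,\psi(k^2t)} .$$
*Assume that $\eta\ge0$ and that $y$ and $y^k$ take values in $[0,1]$. Then $\mathbb P[a^k,y^k]\to\mathbb P[a,y]$ weakly as $k\to\infty$.*

*Proof.* We use perturbed test functions. Let $f$ be continuous at the vertex and smooth on each ray, with bounded derivatives. Let $\chi(x)$ be a cutoff equal to $1$ near $0$ and supported where $a=1$. Put
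$$f^k_i=f_i+k^{-1}\omega(t)\chi(x)\,h^i(k^2t,kx),\qquad\omega=-\eta\,(\partial_xf_1-\partial_xf_2)(\cdot,0).$$
Then $f^k$ is continuous at the vertex, and $f^k\to f$ uniformly.

Since $y^k-y=\eta\,(g-\varepsilon\psi y^k)$, at $x=0$ we have exactly
$$y^k\partial_xf^k_1+(1-y^k)\partial_xf^k_2=y\,\partial_xf_1+(1-y)\partial_xf_2 .$$

On each ray, the terms of order $k$ cancel by the equation for $h^i$. The term containing $\chi'h^i_z$ tends to zero, because $h^i_z\to0$ at infinity. Hence, uniformly,
$$\big|(\partial_t+a^k_i\partial_x^2)f^k_i-(\partial_t+a_i\partial_x^2)f_i\big|\le o(1)+C1_{\{x\le2/k\}} .$$

By (2.2), every limit law satisfies condition 3 for $(a,y)$ and smooth $f$. This is enough to obtain (2.1). Tightness and uniqueness finish the proof. $\square$

### 7.2 Shrinking an interval

Consider numbers $\frac14\le u<y^-<y^+<v\le\frac34$. Put
$$p=y^--u,\qquad q=y^+-y^-,\qquad r=v-y^+,\qquad w=v-u .$$
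Let $H(y)=\log\frac{y-u}{v-y}$, and define the logarithmic cross-ratio
$$Z=H(y^+)-H(y^-)=\log(1+q/p)+\log(1+q/r).$$
Call the quadruple *admissible* if $Z\le\log2$.

Let $\lambda=c_1\varepsilon$, where $c_1$ is a small constant. With $g=g(\tau)$ and $\psi=\psi(\tau)$, define
$$\eta(y)=\lambda(y-u)(v-y),\qquad\Theta(y)=\frac{y+\eta(y)g}{1+\varepsilon\eta(y)\psi}.$$

**Lemma 8.** *Let $\varepsilon$ be small and $(u,y^-,y^+,v)$ admissible. There are $u'>u$ and $v'<v$, depending smoothly on the quadruple and on $\tau$, such that $(u',\Theta(y^-),\Theta(y^+),v')$ is admissible and*
$$v'-u'\le w-c\,\varepsilon^2w^3 .$$

*Proof.* The map $\Theta$ fixes $u$ and $v$, and $\Theta'=1+O(\lambda)$. So it is an increasing bijection of $[u,v]$. Direct calculation gives
$$H(\Theta(y))-H(y)=\log\big[1+\lambda(v-y)(g-\varepsilon\psi u)\big]-\log\big[1-\lambda(y-u)(g-\varepsilon\psi v)\big].$$
The derivative of this expression in $y$ is $-\lambda\varepsilon\psi w+O(\lambda^2w)$. Since $\min\psi>0$, it is at most $-c_2\varepsilon^2w$ for some $c_2>0$, once $c_1$ is small.

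Use tildes for the quadruple $(u,\Theta(y^-),\Theta(y^+),v)$. Then
$$\tilde Z\le Z-c_2\varepsilon^2wq,\qquad\tilde q\le2q .$$
Put $\mu=c_2\varepsilon^2w/4$, and define
$$\frac1{p'}=\frac1{\tilde p}+\mu,\qquad\frac1{r'}=\frac1{\tilde r}+\mu,\qquad u'=\Theta(y^-)-p',\qquad v'=\Theta(y^+)+r' .$$
The new logarithmic cross-ratio is at most $\tilde Z+2\tilde q\mu\le Z$. So the new quadruple is admissible.

Finally, $\tilde Z\le\log2$ implies $\tilde q\le\min(\tilde p,\tilde r)$, so $\max(\tilde p,\tilde r)\ge w/3$. The width therefore decreases by at least $\mu(\tilde p^2+\tilde r^2)/2\ge\mu w^2/18$. $\square$

### 7.3 The iteration

Start with $a^{(0)}\equiv1$ and the constant admissible quadruple $(0.25,\,0.49,\,0.51,\,0.75)$. The laws $\mathbb P_0^\pm=\mathbb P[1,y_0^\pm]$ differ, because $\mathbb Ex^1_1=y_0^\pm\,\mathbb EL_1$ by (2.1). Let $d_0>0$ be their Prokhorov distance.

Put $\varepsilon_n=\varepsilon_0/\sqrt n$, with $\varepsilon_0$ small. Then $\varepsilon_n\to0$ and $\sum\varepsilon_n^2=\infty$.

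At step $n$, apply Lemma 8 at each $t$, with $\varepsilon=\varepsilon_n$ and $\tau=k_n^2t$. This gives a smooth admissible quadruple $(u_n,y_n^-,y_n^+,v_n)(t)$. Also put
$$a^{(n)}(t,x)=a^{(n-1)}(t,x)+e_{\varepsilon_n}(k_n^2t,k_nx),\qquad\mathbb P_n^\pm=\mathbb P[a^{(n)},y_n^\pm].$$

Lemma 7 applies to each sign, with $\eta(t)=\eta(y^\pm_{n-1}(t))$. So we can choose $k_n>4k_{n-1}$, where $k_0=1$, so large that $\mathbb P_n^\pm$ is within $2^{-n}d_0/3$ of $\mathbb P_{n-1}^\pm$ for both signs. Then $\mathbb P_n^\pm$ converge to laws $\mathbb P^\pm$ at distance at least $d_0/3$ from each other.

The perturbations of $a$ are supported in the disjoint strips $1/k_n<x<2/k_n$ and have size $O(\varepsilon_n)$. So $a^{(n)}$ converges uniformly to a continuous $a\in[1/2,2]$ that is smooth for $x>0$.

The intervals $[u_n(t),v_n(t)]$ are nested. By Lemma 8, their widths satisfy $w_n^{-2}\ge w_{n-1}^{-2}+2c\varepsilon_n^2$, so they tend to zero uniformly. Hence $y_n^+$ and $y_n^-$ converge uniformly to the **same** continuous function $y$, with values in $[1/4,3/4]$.

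By this uniform convergence and §2.1, both $\mathbb P^+$ and $\mathbb P^-$ solve the martingale problem for $(a,y)$. They are different, which proves Theorem 2. $\square$
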